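\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\small

\title{\bf Orthonormal bases of subgaussian directions for isotropic convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
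\footnotesize We prove that every isotropic convex body $K$ in $\R^n$ admits an
orthonormal basis $\theta_1,\ldots,\theta_n$ such that
$$|\{y\in K:|\langle y,\theta_j\rangle|\gr t\|\langle\cdot,\theta_j\rangle\|_1\}|
\ls\exp(-ct^2)$$
for all $j$ and all $t\gr1$, where $c>0$ is an absolute constant. The moments of
these functionals are comparable to Gaussian moments, from both sides, up to
order $n$. This confirms a conjecture of Letwin and Mikulincer. We also give a
sharp lower bound for the measure of the set of directions whose
$\psi_2$--constant is at most $t$. Both results extend to log-concave measures.
\end{abstract}

\section{Introduction}

The aim of this paper is to show that an isotropic convex body has a complete
orthonormal system of subgaussian linear functionals, with a constant
independent of the dimension. A convex body $K$ in $\R^n$ is isotropic if it has
volume one, its center of mass is the origin, and
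$\int_K\langle y,\theta\rangle^2dy$ has the same value $L_K^2$ for all
$\theta\in S^{n-1}$. For a bounded function $f$ on $K$ put
$$\|f\|_{\psi_2}=\inf\Big\{t>0:\int_Ke^{(f(y)/t)^2}dy\ls2\Big\}.$$
This norm is equivalent to $\sup_{q\gr1}\|f\|_q/\sqrt q$. The
$\psi_2$--constant of a direction $\theta$ is the ratio
$\|\langle\cdot,\theta\rangle\|_{\psi_2}/\|\langle\cdot,\theta\rangle\|_1$.

V.~Milman asked whether there is always a direction with bounded
$\psi_2$--constant. Klartag \cite{Kl} found a direction which is subgaussian up
to logarithmic factors. Giannopoulos, Pajor and Paouris \cite{GPP} used
$L_q$--centroid bodies to obtain a direction with tails
$\exp(-ct^2/\log^2(t+1))$, and Giannopoulos, Paouris and Valettas \cite{GPV}
obtained one with $\psi_2$--constant $O(\sqrt{\log n})$. The question was
settled in 2026 by Letwin and Mikulincer \cite{LM}. By means of the Gaussian
correlation inequality they constructed $\lceil9n/10\rceil$ orthonormal
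directions which satisfy \eqref{eq:main} below. They conjectured that an
isotropic body has a full orthonormal basis of such directions.

Giannopoulos, Pafis and Tziotziou \cite{GPT} proved this conjecture for
unconditional bodies. For a general isotropic body they showed that a greedy
choice gives a basis whose $k$-th vector has constant $C\sqrt{n/(n-k+1)}$, and
that a random basis has constant $C\sqrt{\log(en)}$. The cross-polytope shows
that the second estimate is the best possible one for a random basis. Our main
result is the conjecture in full.

\begin{theorem}\label{th:main}
Let $K$ be an isotropic convex body in $\R^n$. There exists an orthonormal basis
$\theta_1,\ldots,\theta_n$ of $\R^n$ such that, for every $j$,
\begin{equation}\label{eq:main}
c\sqrt q\,L_K\ls\|\langle\cdot,\theta_j\rangle\|_q\ls C\sqrt q\,L_K,
\end{equation}
where the upper bound holds for all $q\gr1$ and the lower bound for
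$1\ls q\ls n$. In particular, for all $j$ and all $t\gr1$,
\begin{equation}\label{eq:tail}
|\{y\in K:|\langle y,\theta_j\rangle|\gr t\|\langle\cdot,\theta_j\rangle\|_1\}|
\ls\exp(-ct^2).
\end{equation}
Here $c,C>0$ are absolute constants.
\end{theorem}

We work with an isotropic log-concave random vector $X$ in $\R^n$, that is, one
with a log-concave density, mean zero and covariance matrix $I$. We put
$$N_X(y)=\max_{1\ls q\ls n}\frac{\|\langle X,y\rangle\|_q}{\sqrt q}.$$
When $X$ is uniform on $K/L_K$, the number $N_X(\theta)$ is equivalent to the
$\psi_2$--constant of $\theta\in S^{n-1}$. Theorem \ref{th:main} comes from the
fact that a random basis can be made subgaussian by a small rotation.

\begin{theorem}\label{th:near}
Let $X$ be an isotropic log-concave vector in $\R^n$, let $0<\eps\ls1$, and let
$U$ be Haar distributed on $O(n)$. With probability at least
$1-C\exp(-c\eps^2n)$ there exists $V\in O(n)$ such that $\|U-V\|_{\op}\ls\eps$
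and
$$c\sqrt q\ls\|\langle X,Ve_j\rangle\|_q\ls C\sqrt q/\eps
\qquad(1\ls j\ls n,\ 1\ls q\ls n).$$
\end{theorem}

A second question of Milman, discussed in \cite{GPP}, concerns the proportion of
good directions. It follows from \cite{LM} that the set $\{N_X\ls t\}$ has
spherical measure at least $e^{-Cn}$ when $t$ is a large constant, and from
\cite{GPT}, which relies on Bizeul's mean width estimate \cite{Bi}, that it has
measure at least $1/2$ when $t=C\sqrt{\log(en)}$. We obtain the correct
dependence on $t$ in the whole range between these two values.

\begin{theorem}\label{th:dist}
Let $X$ be an isotropic log-concave vector in $\R^n$. For every $t\gr C$,
$$\sigma\big(\theta\in S^{n-1}:N_X(\theta)\ls t\big)\gr
\tfrac12\exp\big(-ne^{-ct^2}\big).$$
Apart from the values of the constants, this is attained by the cross-polytope.
\end{theorem}

The proof of Theorem \ref{th:near} has two parts. In Section 2 we start from the
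volume estimate of \cite{LM,GPT} and construct an isotropic log-concave density
$f$ with $N_X(\nabla\log f)\ls C\sqrt n$ almost everywhere. Its existence implies
that a normalized Gaussian matrix is close, in operator norm, to a matrix with
subgaussian columns. In Section 3 we show that any symmetric convex set of
matrices with this approximation property contains a fixed multiple of an
orthogonal matrix. Thus all the vectors of the basis are chosen at the same time.
The two parts are combined in Section 4. Theorem \ref{th:dist} is proved in
Section 5, by applying stochastic localization to $f$.

\begin{notation}
The Euclidean norm, ball and sphere of $\R^n$ are $\|\cdot\|_2$, $B_2^n$ and
$S^{n-1}$, and $e_1,\ldots,e_n$ is the standard basis. We write $|\cdot|$ for
volume, $\sigma$ for the uniform probability on $S^{n-1}$, and $G$ for a standard
Gaussian vector, with law $\gamma_n$. A symmetric convex body $D$ has support
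function $h_D$, norm $\|\cdot\|_D$ and polar $D^\circ$. The orthogonal projection
onto $F$ is $P_F$.

The space $M_n$ of real $n\times n$ matrices carries the inner product
$\langle A,B\rangle=\mathrm{tr}(A^TB)$. Singular values are listed as
$s_1(A)\gr s_2(A)\gr\cdots$. The operator, Hilbert--Schmidt and trace norms are
$\|\cdot\|_{\op}$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_{S_1}$, and $d_{\op}$ is the
distance in operator norm. The matrix $\Gamma\in M_n$ has independent standard
Gaussian entries. The symbols $c,C,c_1,C_1,\ldots$ stand for positive absolute
constants, not necessarily the same at each occurrence. Standard facts on
log-concave measures can be found in \cite{BGVV}.
\end{notation}

\section{Regular densities and $L_q$--centroid bodies}

Let $X$ be an isotropic log-concave vector in $\R^n$. The bodies $Z_q(X)$ and
$\Psi_2(X)$ are defined by $h_{Z_q(X)}(y)=\|\langle X,y\rangle\|_q$ and
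$h_{\Psi_2(X)}=N_X$. We set
$$D(X)=\sqrt n\,\Psi_2(X)^\circ=\{y:N_X(y)\ls\sqrt n\}.$$
There is an absolute constant $\kappa\gr1$ such that
\begin{equation}\label{eq:moments}
Z_p(X)\subseteq Z_q(X)\subseteq\frac{\kappa q}{p}Z_p(X)\qquad(1\ls p\ls q).
\end{equation}
Since $Z_2(X)=B_2^n$, it follows that
\begin{equation}\label{eq:radii}
cB_2^n\subseteq\Psi_2(X)\subseteq C\sqrt nB_2^n,\qquad
cB_2^n\subseteq D(X)\subseteq C\sqrt nB_2^n.
\end{equation}
We use two recent theorems. The first is the solution of the slicing problem by
Klartag and Lehec \cite{KL1}: every log-concave probability density $f$ on $\R^n$
satisfies
\begin{equation}\label{eq:slicing}
\|f\|_\infty^2\det\Cov(f)\ls C^n.
\end{equation}
The second is proved in \cite[\S3.1]{GPT}, for all isotropic log-concave $X$, by
the method of \cite{LM}:
\begin{equation}\label{eq:volume}
|\Psi_2(X)|\ls C^n|B_2^n|.
\end{equation}

\begin{definition}
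Let $D$ be a symmetric convex body in a Euclidean space. A random vector in this
space is \emph{$D$--regular} if it has a positive, even, log-concave density $f$
such that
\begin{equation}\label{eq:regular}
f(x+z)\ls e^{h_D(z)}f(x)\qquad\text{for all }x,z.
\end{equation}
An equivalent form of \eqref{eq:regular} is that $\nabla\log f\in D$ almost
everywhere.
\end{definition}

Condition \eqref{eq:regular} is familiar in differential privacy. The use of the
density $e^{-h_D}$, followed by a recursion on the eigenspaces of its covariance
matrix, is an idea of Hardt and Talwar \cite{HT}. In our situation the recursion
can be closed with no loss in the dimension.

\begin{theorem}\label{th:regular}
For every isotropic log-concave vector $X$ in $\R^n$ there exists an isotropic
vector $Y$ in $\R^n$ which is $C_0D(X)$--regular, where $C_0$ is an absolute
constant.
\end{theorem}

We need three lemmas.

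\begin{lemma}\label{lem:rules}
Let $Y$ be $D$--regular and let $E$ be a subspace.
\begin{enumerate}
\item[\rm(a)] If $t>0$ and $D'\supseteq t^{-1}D$, then $tY$ is $D'$--regular.
\item[\rm(b)] If $Y'$ is independent of $Y$ and has an even log-concave density,
then $Y+Y'$ is $D$--regular. If moreover $Y'$ is $D'$--regular, then $Y+Y'$ is
$(D\cap D')$--regular.
\item[\rm(c)] $P_EY$ is $(D\cap E)$--regular in $E$.
\item[\rm(d)] The sum of a $(D\cap E)$--regular vector in $E$ and an independent
$(D\cap E^\perp)$--regular vector in $E^\perp$ is $2D$--regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Convolution preserves \eqref{eq:regular}, evenness and
log-concavity. In the second case of (b), the logarithmic gradient of the density
of the sum therefore lies in both $D$ and $D'$. For (c), integrate
\eqref{eq:regular} over $E^\perp$. The marginal density $g$ satisfies
$g(x+z)\ls e^{h_D(z+v)}g(x)$ for $x,z\in E$ and $v\in E^\perp$, and
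$\inf_{v\in E^\perp}h_D(z+v)=h_{D\cap E}(z)$. In (d) the density is a product,
and its logarithmic gradient lies in $(D\cap E)+(D\cap E^\perp)\subseteq2D$.
\end{proof}

The next lemma controls the covariance in most directions.

\begin{lemma}\label{lem:bulk}
There is a $D(X)$--regular vector $Y_0$ whose covariance matrix has at most $n/8$
eigenvalues larger than an absolute constant $M_0$.
\end{lemma}

\begin{proof}
Write $D=D(X)$ and let $Y_0$ have density $f=e^{-h_D}/(n!|D^\circ|)$. It is
$D$--regular by the triangle inequality. By \eqref{eq:volume},
$n!|D^\circ|=n!\,n^{-n/2}|\Psi_2(X)|\ls C^n$, so that $f(0)\gr c^n$. Let
$\lambda_i$ be the eigenvalues of $\Cov(Y_0)$, with orthonormal eigenvectors
$u_i$. Then \eqref{eq:slicing} gives $\prod_i\lambda_i\ls C^n$.

Integration by parts shows that
$\E\langle Y_0,u_i\rangle\langle\nabla h_D(Y_0),u_i\rangle=1$. By the
Cauchy--Schwarz inequality and \eqref{eq:radii},
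$\sum_i\lambda_i^{-1}\ls\E\|\nabla h_D(Y_0)\|_2^2\ls Cn$. Hence
$$\sum_i\log(1+\lambda_i)\ls\sum_i\log\lambda_i+\sum_i\lambda_i^{-1}\ls C_1n,$$
and we may take $M_0=e^{8C_1}$.
\end{proof}

If only the moment of order equal to the dimension is considered, the covariance
can be controlled in every direction.

\begin{lemma}\label{lem:top}
Let $X$ be a symmetric isotropic log-concave vector in $\R^k$. There is a
$kZ_k(X)^\circ$--regular vector whose covariance matrix is at most $96I$.
\end{lemma}

\begin{proof}
Let $g$ be the density of $X$, and consider Ball's bodies
$$K_p=\Big\{x:p\int_0^\infty r^{p-1}g(rx)\,dr\gr g(0)\Big\}.$$
They are symmetric and convex, and $K_p\subseteq K_q\subseteq(q/p)K_p$ for
$1\ls p\ls q$ (see \cite{Ba} and \cite[\S2.5]{BGVV}). Integration in polar
coordinates gives
$$g(0)\int_{K_{k+q}}|\langle x,y\rangle|^qdx=\E|\langle X,y\rangle|^q
\qquad(q\gr0).$$
Put $Q=K_{k+2}$. The case $q=0$ gives $|Q|\gr|K_k|=1/g(0)$. The case $q=2$ then
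shows that the uniform probability on $Q$ has covariance at most $I$. The case
$q=k$, together with $K_{2k}\subseteq2K_k$, gives
$Z_k(X)\subseteq4K_k\subseteq4Q$.

Consider the density proportional to $\exp(-k\|x\|_Q/4)$. It is
$(k/4)Q^\circ$--regular, and $(k/4)Q^\circ\subseteq kZ_k(X)^\circ$. Its
covariance is that of the uniform probability on $Q$ multiplied by
$16(k+1)(k+2)/k^2\ls96$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}]
Let $M=\max\{4M_0,768\kappa^2\}$. We show by induction on $n$ that for every
symmetric $X$ there is a $D(X)$--regular vector with covariance at most $MI$.

Take $Y_0$ from Lemma \ref{lem:bulk}. Let $F$ be the span of the eigenvectors of
$\Cov(Y_0)$ with eigenvalue larger than $M_0$, and let $k=\dim F\ls n/8$. If
$k=0$, which is always the case for $n<8$, then $Y_0$ is the required vector.
Otherwise consider $X_F=P_FX$, a symmetric isotropic log-concave vector in the
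$k$--dimensional space $F$. We claim that
\begin{equation}\label{eq:split}
\sqrt{n/k}\,D(X_F)\ \cap\ \kappa^{-1}kZ_k(X_F)^\circ\ \subseteq\ D(X)\cap F.
\end{equation}
Let $y$ belong to the left hand side. For $1\ls q\ls k$ we have
$\|\langle X,y\rangle\|_q\ls\sqrt{n/k}\sqrt{qk}=\sqrt{qn}$. For $k\ls q\ls n$,
\eqref{eq:moments} gives
$\|\langle X,y\rangle\|_q\ls(\kappa q/k)\|\langle X,y\rangle\|_k\ls q\ls\sqrt{qn}$.
This proves \eqref{eq:split}.

Let $Y'$ and $Y''$ be the vectors in $F$ associated with $X_F$ by the induction
hypothesis and by Lemma \ref{lem:top} respectively, with $Y_0,Y',Y''$
independent. By \eqref{eq:split} and Lemma \ref{lem:rules}(a),(b), the vector
$\sqrt{k/n}\,Y'+\kappa Y''$ is $(D(X)\cap F)$--regular. Its covariance is at most
$(M/8+96\kappa^2)I\ls(M/4)I$. The vector $P_{F^\perp}Y_0$ is
$(D(X)\cap F^\perp)$--regular, with covariance at most $M_0I\ls(M/4)I$. By Lemma
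\ref{lem:rules}(d),(a),
$$2\big(P_{F^\perp}Y_0+\sqrt{k/n}\,Y'+\kappa Y''\big)$$
is $D(X)$--regular. Its covariance is block diagonal and at most $MI$. The
induction is complete.

For a general $X$, let $X'$ be an independent copy and put
$\widetilde X=(X-X')/\sqrt2$. Jensen's inequality gives
$D(\widetilde X)\subseteq\sqrt2D(X)$. Dividing the vector associated with
$\widetilde X$ by $\sqrt{2M}$, we get a $2\sqrt MD(X)$--regular vector with
covariance $\Sigma\ls I/2$. It remains to add an independent centered Gaussian
vector with covariance $I-\Sigma$.
\end{proof}

\section{Orthogonal matrices in convex sets}

The result of this section does not involve log-concave measures.

\begin{theorem}\label{th:matrix}
There is an absolute constant $\eps_0>0$ with the following property. Let
$0<\eps\ls\eps_0$, and let $\cC$ be a symmetric convex body in $M_n$ such that
\begin{equation}\label{eq:approx}
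\E\,d_{\op}(\Gamma/\sqrt n,\cC)\ls\eps.
\end{equation}
If $U$ is Haar distributed on $O(n)$, then with probability at least
$1-Ce^{-c\eps^2n}$ there exists $V\in O(n)\cap5\cC$ with $\|U-V\|_{\op}\ls C\eps$.
\end{theorem}

By increasing $C$ we may assume, throughout this section, that $n$ exceeds a
large absolute constant. We use concentration on the orthogonal group
\cite[Theorem 5.17]{Me}: if $U$ is uniform on one of the two components of $O(n)$
and $\phi$ is $1$--Lipschitz for $\|\cdot\|_{\HS}$, then
\begin{equation}\label{eq:conc}
\PP(|\phi(U)-\E\phi(U)|\gr t)\ls2e^{-cnt^2}\qquad(t>0).
\end{equation}
We shall solve the equation $V^TV=I$ near $U$ by iteration. By duality, the
linearized equation is governed by the map
$$\Phi_U(Z)=U^TZ-Z^TU,\qquad Z\in M_n.$$
We first bound this map from below at a fixed matrix.

\begin{lemma}\label{lem:fixed}
Let $Z\in M_n$ and let $1\ls r\ls n/2$ be an integer. With probability at least
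$1-2e^{-c_0nr}$,
\begin{equation}\label{eq:fixed}
s_r(Z)\ls3\,s_{\lceil r/32\rceil}(\Phi_U(Z)).
\end{equation}
\end{lemma}

\begin{proof}
For $P,Q\in O(n)$ we have $Q^T\Phi_U(Z)Q=\Phi_{P^TUQ}(P^TZQ)$. So we may assume
that $Z=\mathrm{diag}(s_1,\ldots,s_n)$ with $s_i=s_i(Z)$, and that $s_r>0$. Let
$H$ be the $r\times(n-r)$ matrix with entries
$$h_{ij}=\frac{s_j}{s_i}u_{ji}-u_{ij}\qquad(i\ls r<j).$$
The corresponding block of $\Phi_U(Z)$ is $\mathrm{diag}(s_1,\ldots,s_r)H$. Hence
$s_k(\Phi_U(Z))\gr s_r\,s_k(H)$ for all $k\ls r$. The first summand of $H$ is a
block of $U^T$ multiplied by diagonal matrices of norms $1/s_r$ and $s_{r+1}$, so
$\|H\|_{\op}\ls2$. Also, $\|H\|_{\HS}$ is a $2$--Lipschitz function of $U$.

Condition on a component of $O(n)$. Then $\E u_{ij}^2=1/n$. Moreover
$\E u_{ij}u_{ji}=0$ for $i\ne j$, as one sees by changing the signs of row $i$
and of a row other than $i,j$. Thus $\E\|H\|_{\HS}^2\gr r(n-r)/n\gr r/2$. By
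\eqref{eq:conc} the variance of $\|H\|_{\HS}$ is at most $C/n$, so its mean is at
least $0.6\sqrt r$. Another application of \eqref{eq:conc} gives
$\|H\|_{\HS}^2\gr r/4$ with probability at least $1-2e^{-c_0nr}$. On this event,
for $k=\lceil r/32\rceil$,
$$r/4\ls4(k-1)+r\,s_k(H)^2\ls r/8+r\,s_k(H)^2,$$
and so $s_k(H)\gr1/3$.
\end{proof}

Next we make the estimate uniform. The result is an analogue, for the trace norm,
of the low $M^*$--estimate (see \cite{PT}). For a compact set
$\cT\subseteq M_n$ put $\ell(\cT)=\E\max_{Z\in\cT}\langle\Gamma,Z\rangle$.

\begin{proposition}\label{prop:uniform}
Let $\cT\subseteq M_n$ be compact. With probability at least $1-Ce^{-cn}$,
$$\|Z\|_{S_1}\ls C\|\Phi_U(Z)\|_{S_1}+C\,\frac{\ell(\cT)}{\sqrt n}
\qquad\text{for all }Z\in\cT.$$
\end{proposition}

\begin{proof}
By Talagrand's majorizing measure theorem \cite{Ta}, there are sets
$\cT_k\subseteq\cT$, $k\gr0$, of cardinality at most $2^{2^k}$, such that
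\begin{equation}\label{eq:mmt}
\sum_{k\gr0}2^{k/2}\min_{Z'\in\cT_k}\|Z-Z'\|_{\HS}\ls C\ell(\cT)
\qquad\text{for all }Z\in\cT.
\end{equation}
In this proof $r$ runs over the numbers $1,2,4,\ldots$ not exceeding $n/2$. Let
$k(r)$ be the integer with $c_0nr/4<2^{k(r)}\ls c_0nr/2$. These integers are
distinct and non-negative. Outside an event of probability at most
$\sum_r2e^{-c_0nr/2}\ls Ce^{-cn}$, inequality \eqref{eq:fixed} holds for every
$r$ and every matrix in $\cT_{k(r)}$. Fix $U$ outside this event.

Let $Z\in\cT$, let $Z_r$ be a point of $\cT_{k(r)}$ nearest to $Z$, and put
$\delta_r=\|Z-Z_r\|_{\HS}$. By \eqref{eq:mmt},
\begin{equation}\label{eq:errors}
\sum_r\sqrt r\,\delta_r\ls C\ell(\cT)/\sqrt n.
\end{equation}
Recall that $s_{2m-1}(A+B)\ls s_m(A)+s_m(B)\ls s_m(A)+\|B\|_{\HS}/\sqrt m$. Take
$m=\lceil r/64\rceil$, so that $2m-1\ls\lceil r/32\rceil$. Since
$\|\Phi_U(Z-Z_r)\|_{\HS}\ls2\delta_r$, we get
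\begin{equation}\label{eq:scale}
\begin{split}
s_{2r-1}(Z)&\ls s_r(Z_r)+\frac{\delta_r}{\sqrt r}
\ls3s_{2m-1}(\Phi_U(Z_r))+\frac{\delta_r}{\sqrt r}\\
&\ls3s_{\lceil r/64\rceil}(\Phi_U(Z))+\frac{49\delta_r}{\sqrt r}.
\end{split}
\end{equation}
The intervals $[2r-1,4r-1]$ cover $\{1,\ldots,n\}$, so
$\|Z\|_{S_1}\ls3\sum_rr\,s_{2r-1}(Z)$. On the other hand, for every $A\in M_n$,
$$\sum_rr\,s_{\lceil r/64\rceil}(A)
\ls2\sum_r\int_{r/2}^rs_{\lceil x/64\rceil}(A)\,dx\ls128\|A\|_{S_1}.$$
We multiply \eqref{eq:scale} by $r$, sum over $r$, and use \eqref{eq:errors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:matrix}]
\emph{The linearized equation.} Let
$\cT=\{Z:h_{\cC}(Z)+\eps\|Z\|_{S_1}\ls1\}$. For $Z\in\cT$ we have
$\langle\Gamma/\sqrt n,Z\rangle\ls1+\eps^{-1}d_{\op}(\Gamma/\sqrt n,\cC)$, and
hence $\ell(\cT)\ls2\sqrt n$. By Proposition \ref{prop:uniform} and homogeneity,
with probability at least $1-Ce^{-cn}$ every $Z\in M_n$ satisfies
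$$\|Z\|_{S_1}\ls C_1\big(\|\Phi_U(Z)\|_{S_1}+h_{\cC}(Z)+\eps\|Z\|_{S_1}\big).$$
If $\eps_0\ls1/(2C_1)$, this gives
\begin{equation}\label{eq:dual}
\|Z\|_{S_1}\ls2C_1\big(\|\Phi_U(Z)\|_{S_1}+h_{\cC}(Z)\big).
\end{equation}
Since $\langle\Phi_U(Z),B\rangle=\langle Z,U(B-B^T)\rangle$, the function
$Z\mapsto\|\Phi_U(Z)\|_{S_1}$ is the support function of
$\mathcal A=\{U(B-B^T):\|B\|_{\op}\ls1\}$. So \eqref{eq:dual} says that the unit
ball of the operator norm is contained in $2C_1(\mathcal A+\cC)$.

Let $\Delta$ be a symmetric matrix. We apply this inclusion to $U\Delta/2$ and
write $U\Delta/2=UA+W$, where $A$ is antisymmetric,
$\|A\|_{\op}\ls2C_1\|\Delta\|_{\op}$ and $W\in C_1\|\Delta\|_{\op}\cC$. Thus, with
$\beta=2C_1+1$, for every symmetric $\Delta$ there is $W$ such that
\begin{equation}\label{eq:linear}
U^TW+W^TU=\Delta,\qquad W\in\beta\|\Delta\|_{\op}\cC,\qquad
\|W\|_{\op}\ls\beta\|\Delta\|_{\op}.
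\end{equation}

\emph{The starting point.} The matrix $\Gamma$ has the distribution of $US$, where
$S$ is independent of $U$ and distributed as $(\Gamma^T\Gamma)^{1/2}$. By
rotational invariance $\E S=a\sqrt n\,I$, with $a=n^{-3/2}\E\|\Gamma\|_{S_1}$. From
$$\frac2\pi n^2\ls(\E\|\Gamma\|_{\HS})^2\ls\E\|\Gamma\|_{S_1}\,\E\|\Gamma\|_{\op}
\ls2\sqrt n\,\E\|\Gamma\|_{S_1}$$
we see that $a\gr1/4$. Jensen's inequality and \eqref{eq:approx} give
$\E\,d_{\op}(aU,\cC)\ls\eps$, and so $\E\,d_{\op}(U,4\cC)\ls4\eps$. The mean on
each component of $O(n)$ is then at most $8\eps$. By \eqref{eq:conc}, with
probability at least $1-2e^{-c\eps^2n}$ there is $V_0\in4\cC$ with
$\|V_0-U\|_{\op}\ls\delta:=9\eps$.

\emph{The iteration.} Fix $U$ for which both conclusions hold, and let $\eps_0$ be
so small that $34\beta^2\delta\ls1$. Given $V_j$, put $\Delta_j=I-V_j^TV_j$, let
$W_j$ solve \eqref{eq:linear} for $\Delta_j$, and set $V_{j+1}=V_j+W_j$. Then
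$$\Delta_{j+1}=-(V_j-U)^TW_j-W_j^T(V_j-U)-W_j^TW_j.$$
We claim that $\|\Delta_j\|_{\op}\ls3\delta2^{-j}$. This holds for $j=0$. If it
holds up to the index $j$, then $\|W_i\|_{\op}\ls3\beta\delta2^{-i}$ for $i\ls j$,
and $\|V_j-U\|_{\op}\ls7\beta\delta$. Therefore
$$\|\Delta_{j+1}\|_{\op}\ls(14\beta\delta+3\beta\delta)\,\beta\|\Delta_j\|_{\op}
\ls\tfrac12\|\Delta_j\|_{\op},$$
which proves the claim. It follows that $V_j$ converges to an orthogonal matrix
$V$ with $\|V-U\|_{\op}\ls7\beta\delta$ and
$V\in(4+6\beta\delta)\cC\subseteq5\cC$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:near}}

Let $X$ be an isotropic log-concave vector in $\R^n$. For $s>0$ consider the
symmetric convex body
$$\cC_s=\{A\in M_n:N_X(Ae_j)\ls C_0s\ \text{ for }j=1,\ldots,n\}.$$

\begin{lemma}\label{lem:gauss}
For every $s>0$ we have $\E\,d_{\op}(\Gamma/\sqrt n,\cC_s)\ls C/s$.
\end{lemma}

\begin{proof}
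Let $Y$ be the vector of Theorem \ref{th:regular}, independent of $G$, and let
$p$ be the density of $S=Y+sG$. Differentiation of the Gaussian kernel gives the
classical identity $\E(G\,|\,S)=-s\nabla\log p(S)$. By Lemma \ref{lem:rules}(b),
$S$ is $C_0D(X)$--regular. Hence
$$\E(G\,|\,S)\in C_0sD(X),\qquad
G-\E(G\,|\,S)=-\frac1s\big(Y-\E(Y\,|\,S)\big).$$
Take $n$ independent copies of $(G,Y,S)$ as the columns of matrices
$\Gamma,\mathbf Y,\mathbf S$. Then $\E(\Gamma\,|\,\mathbf S)/\sqrt n\in\cC_s$, and
Jensen's inequality gives
$$\E\|\Gamma-\E(\Gamma\,|\,\mathbf S)\|_{\op}\ls\frac2s\,\E\|\mathbf Y\|_{\op}.$$
By a theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}, an
$n\times n$ matrix whose columns are independent copies of an isotropic
log-concave vector has expected operator norm at most $C\sqrt n$.
\end{proof}

For the lower bound in \eqref{eq:main} we need an estimate which survives a small
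perturbation of the direction.

\begin{lemma}\label{lem:lower}
There is a set $\Omega\subseteq S^{n-1}$ with $\sigma(\Omega)\gr1-Ce^{-cn}$ such
that $\|\langle X,v\rangle\|_q\gr c\sqrt q$ for all $1\ls q\ls n$ and all $v$ at
Euclidean distance at most $c_1$ from a point of $\Omega$.
\end{lemma}

\begin{proof}
Let $q\ls n$ be a positive integer and put $T=Z_q(X)/\sqrt q$. The inequality of
Lutwak, Yang and Zhang \cite{LYZ}, in its form for a log-concave density $g$,
states that $|Z_q(X)|^{1/n}\gr c\sqrt{q/n}\,\|g\|_\infty^{-1/n}$ (see
\cite[Chapter 5]{BGVV} and the proof of \cite[Lemma 3.3]{LM}). With
\eqref{eq:slicing} this gives $|T|\gr c^n|B_2^n|$. By \eqref{eq:radii},
$T+B_2^n\subseteq C\Psi_2(X)$. Since both bodies are symmetric and convex,
$$|T|\,|B_2^n|=\int|T\cap(x+B_2^n)|\,dx\ls|T+B_2^n|\,|T\cap B_2^n|.$$
So \eqref{eq:volume} yields $|T\cap B_2^n|\gr c^n|B_2^n|$. By Urysohn's
inequality, the $1$--Lipschitz function $h_{T\cap B_2^n}$ has mean at least $3c_1$
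on $S^{n-1}$, for some absolute $c_1>0$. It is therefore at least $2c_1$ outside a
set of measure $2e^{-cn}$. If $h_{T\cap B_2^n}(\theta)\gr2c_1$ and
$\|v-\theta\|_2\ls c_1$, then $h_T(v)\gr c_1$. We take a union bound over
$q=1,\ldots,n$, and pass to non-integer $q$ by monotonicity of moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:near}]
Take $s=C_2/\eps$ with $C_2$ large enough, and apply Theorem \ref{th:matrix} to
$\cC_s$; its hypothesis is supplied by Lemma \ref{lem:gauss}. With probability at
least $1-Ce^{-c\eps^2n}$ there is $V\in O(n)\cap5\cC_s$ such that
$\|U-V\|_{\op}\ls\min\{\eps,c_1\}$. Thus $N_X(Ve_j)\ls5C_0C_2/\eps$ for all $j$,
which is the upper bound. With probability at least $1-Cne^{-cn}$ all the columns
of $U$ belong to $\Omega$, and then Lemma \ref{lem:lower} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $X$ be uniform on $K/L_K$. If $n$ exceeds an absolute constant, Theorem
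\ref{th:near} with $\eps=1$ provides a basis $\theta_j=Ve_j$ which satisfies
\eqref{eq:main} for $1\ls q\ls n$. In the remaining dimensions every orthonormal
basis does so, by \eqref{eq:moments}. The upper bound extends to $q>n$, because
$\|\langle\cdot,\theta\rangle\|_\infty\ls C\|\langle\cdot,\theta\rangle\|_n$ on a
centered convex body of volume one (see \cite[Section 2]{GPP}).

Put $\xi=|\langle X,\theta_j\rangle|$ and $m=\E\xi$, so that $c\ls m\ls1$. The
upper bound and Markov's inequality give $\PP(\xi\gr tm)\ls2e^{-ct^2}$. The
density of $\xi$ is bounded by an absolute constant, so
$c\ls\E|\xi-m|=2\E(m-\xi)_+\ls2\PP(\xi<m)$. Hence for $t\gr1$ the factor $2$ can
be removed by decreasing $c$, and \eqref{eq:tail} follows.
\end{proof}

\begin{remark}
By linear invariance, every centered convex body carries $n$ uncorrelated linear
functionals with bounded $\psi_2$--constants. Orthogonality in an arbitrary
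Euclidean structure cannot be required. Indeed, stretch the cross-polytope by
$T=\mathrm{diag}(\lambda,1,\ldots,1)$. Every orthonormal basis contains a vector
$\theta$ with $|\langle\theta,e_1\rangle|\gr1/\sqrt n$. For large $\lambda$ the
vector $T\theta$ is almost parallel to $e_1$, whose $\psi_2$--constant for the
cross-polytope is of order $\sqrt n$.
\end{remark}

\section{Measure of the set of subgaussian directions}

We now prove Theorem \ref{th:dist}. The martingale argument below is modelled on
that of Paouris and Pathak \cite{PP}, who build on Eldan and Lehec \cite{EL} and
work with a Gaussian measure restricted to a convex body. Theorem
\ref{th:regular} is what makes it applicable to $D(X)$.

We recall the basic facts on stochastic localization (see \cite{KL2,KL3}). Let $Y$
be isotropic with log-concave density $f$, and let $\theta_t$ be the sum of $tY$
and an independent Brownian motion. Given $(\theta_u)_{u\ls t}$, the vector $Y$
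has density $f_t(x)$ proportional to
$f(x)\exp(\langle\theta_t,x\rangle-t\|x\|_2^2/2)$. Its mean $a_t$ and covariance
$A_t$ satisfy
\begin{equation}\label{eq:sde}
d\theta_t=a_t\,dt+dB_t,\qquad da_t=A_t\,dB_t,\qquad 0<A_t\ls I/t,
\end{equation}
where $(B_t)$ is a standard Brownian motion. Let $\lambda_i=\lambda_i(t)$ be the
eigenvalues of $A_t$, and let $\xi_{ijk}$ be the centered third moments of $f_t$
in a corresponding orthonormal basis of eigenvectors. If $f$ has compact support
and $\varphi$ is increasing and of class $C^2$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\frac d{dt}\E\sum_i\varphi(\lambda_i)\ls\frac12\,\E\sum_{i,j,k}\xi_{ijk}^2\,
\frac{\varphi'(\lambda_i)-\varphi'(\lambda_j)}{\lambda_i-\lambda_j},
\end{equation}
where the quotient means $\varphi''(\lambda_i)$ if $\lambda_i=\lambda_j$.

We need two further results. The first is Guan's estimate, in the form given in
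\cite[Section 5]{KL3}: for compactly supported $f$ and all $t>0$,
\begin{equation}\label{eq:guan}
\E\,\#\{i:\lambda_i(t)\gr3\}\ls Cn\exp(-t^{-\alpha}),
\end{equation}
where $\alpha\in(0,1]$ is an absolute constant. The second is Letwin's inequality
\cite{Le}, which is also a special case of the now established
Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}): for every isotropic
log-concave vector $W$ and every symmetric matrix $H$,
\begin{equation}\label{eq:letwin}
\mathrm{Var}\,\langle HW,W\rangle\ls C\|H\|_{\HS}^2.
\end{equation}

\begin{lemma}\label{lem:count}
For every isotropic log-concave $Y$ and every $t>0$,
$$\E\,\#\{i:\lambda_i(t)>4\}\ls Cne^{-c/t}.$$
\end{lemma}

\begin{proof}
We may assume that $t$ is smaller than an absolute constant. We may also assume
that $f$ has compact support. Indeed, if we condition $Y$ on large balls and
renormalize, the laws of $A_t$ converge weakly, and the number of eigenvalues
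larger than $4$ is lower semicontinuous.

Write $\xi_{ijk}=\sqrt{\lambda_i\lambda_j\lambda_k}\,\tau_{ijk}$. Then
$\tau_{ijk}=\E W_iW_jW_k$ for an isotropic image $W$ of $f_t$. For
$H=(\tau_{ijk})_{j,k}$, inequality \eqref{eq:letwin} gives
$\|H\|_{\HS}^2=\E W_i\langle HW,W\rangle\ls C\|H\|_{\HS}$. So
$\sum_{j,k}\tau_{ijk}^2\ls C$ for each $i$.

For $q\gr1$ define
$$\varphi(x)=\begin{cases}e^{q(x-4)},&x\ls4,\\
1+q(x-4)+q^2(x-4)^2/2,&x>4,\end{cases}$$
and let $F(u)=\E\sum_i\varphi(\lambda_i(u))$. The function $\varphi''$ is positive
and non-decreasing. Hence each term on the right of \eqref{eq:ito} is at most
$\tau_{ijk}^2x^3\varphi''(x)$, where $x=\max\{\lambda_i,\lambda_j,\lambda_k\}$. We
have $x^3\varphi''(x)\ls512q^2\varphi(x)$ for $0\ls x\ls8$, and
$x^3\varphi''(x)\ls8x\varphi(x)$ for $x\gr8$. By the symmetry of $\tau$ and the
bound $\lambda_i(u)\ls1/u$,
$$F'(u)\ls C\,\E\sum_i\lambda_i^3\varphi''(\lambda_i)\ls C_1(q^2+1/u)F(u).$$
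Choose $q=1/(2C_1t)$ and $u=t^{2/\alpha}$. By \eqref{eq:guan},
$F(u)\ls ne^{-q}+Cn(q/u)^2e^{-1/t^2}$. Integrating the differential inequality
from $u$ to $t$, we obtain
$$F(t)\ls e^{q/2}(t/u)^{C_1}F(u)\ls Cne^{-c/t}.$$
Since $\varphi\gr1$ on $[4,\infty)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $X$ be an isotropic log-concave vector in $\R^n$. For every $s\gr C$, the
Euclidean distance from $G$ to $sD(X)$ satisfies
$$\E\dist(G,sD(X))^2\ls Cne^{-cs^2}.$$
\end{proposition}

\begin{proof}
Localize the vector $Y$ of Theorem \ref{th:regular}, and put $D'=C_0D(X)$. Since
$\int\nabla f_t=0$, we have
$$v_t:=\theta_t-ta_t=-\int(\nabla\log f)\,f_t\ \in D'.$$
By \eqref{eq:sde}, $v_0=0$ and $dv_u=(I-uA_u)\,dB_u$. Let $R_u$ be the spectral
projection of $A_u$ corresponding to $(4,\infty)$, let $(B'_u)$ be a Brownian
motion independent of everything else, and set $M_t=v_t+\int_0^tR_u\,dB'_u$. For
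$u\ls1/8$ the quadratic variation of this martingale has density
$(I-uA_u)^2+R_u\gr I/4$.

Fix $t\ls1/8$. Let $\phi=\dist(\cdot,D')^2$ and
$\phi_u(x)=\E\phi(x+\frac12\sqrt{t-u}\,G)$. The functions $\phi_u$ are convex, so
It\^o's formula shows that $(\phi_u(M_u))_{u\ls t}$ is a submartingale. By Lemma
\ref{lem:count},
$$\E\phi(\tfrac12\sqrt t\,G)\ls\E\phi(M_t)\ls\E\|M_t-v_t\|_2^2
=\int_0^t\E\,\mathrm{tr}R_u\,du\ls Ctne^{-c/t}.$$
Dividing by $t/4$ gives the assertion for $s=2C_0/\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dist}]
Write $D=D(X)$. By Proposition \ref{prop:distance} and Markov's inequality, there
are absolute constants $s_*\gr1$ and $c_2>0$ such that
\begin{equation}\label{eq:thick}
\gamma_n\big(sD+\sqrt n\,e^{-c_2s^2}B_2^n\big)\gr3/4\qquad(s\gr s_*).
\end{equation}
We remove the Euclidean summand by repeated covering. Let $T$ be a symmetric
convex body with $\gamma_n(T)\gr3/4$, and let $r,\lambda>0$. Since
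$\gamma_n(x+T)\gr e^{-\|x\|_2^2/2}\gamma_n(T)$, the usual packing argument shows
that $rB_2^n$ is covered by at most $\frac43\exp(2r^2/\lambda^2)$ translates of
$\lambda T$.

Fix $s\gr s_*$ such that $\eta:=e^{-c_2s^2}\ls1/10$. For $j\gr0$ put
$$s_j=s\sqrt{j+1},\qquad\rho_j=\sqrt n\,\eta^{j+1},\qquad
T_j=s_jD+\rho_jB_2^n,$$
$$p_j=\gamma_n\Big(\Big(\sum_{i=0}^j2^{-i}s_i\Big)D+2^{-j}\rho_jB_2^n\Big).$$
By \eqref{eq:thick}, $\gamma_n(T_j)\gr3/4$ for all $j$, and in particular
$p_0\gr3/4$. The ball $2^{-j}\rho_jB_2^n$ is covered by at most
$\frac43\exp(8\rho_j^2)$ translates of $2^{-j-1}T_{j+1}$. A translation does not
increase the Gaussian measure of a symmetric convex set, and therefore
$p_j\ls\frac43\exp(8\rho_j^2)\,p_{j+1}$.

Let $J$ be the first index with $\rho_J\ls1$. For $j<J$ we have
$p_{j+1}\gr\exp(-9\rho_j^2)\,p_j$, and $9\sum_j\rho_j^2\ls n\eta$. Moreover
$\sum_i2^{-i}s_i\ls4s$, and $B_2^n\subseteq CD$ by \eqref{eq:radii}. Consequently
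$$\gamma_n(C_3sD)\gr p_J\gr\tfrac34e^{-n\eta}.$$
If $G\in C_3sD$ and $\|G\|_2\gr\sqrt n/20$, then $N_X(G/\|G\|_2)\ls20C_3s$. Since
$\PP(\|G\|_2\ls\sqrt n/20)\ls(\sqrt e/20)^n\ls\frac14e^{-n}$, we conclude that
$$\sigma(N_X\ls20C_3s)\gr\tfrac12\exp\big(-ne^{-c_2s^2}\big).$$
This is the required estimate, with $t=20C_3s$.

Finally, let $X$ be isotropic and uniform on a multiple of the cross-polytope.
Then $N_X(\theta)\gr\|\langle X,\theta\rangle\|_n/\sqrt n\gr
c\sqrt n\|\theta\|_\infty$. The direction of $G$ is independent of its length, and
$\PP(\|G\|_2\ls2\sqrt n)\gr3/4$. So for all $t\gr1$,
\[\sigma(N_X\ls t)\ls\tfrac43\,\PP(\|G\|_\infty\ls Ct)
\ls\tfrac43\exp\big(-ne^{-C_4t^2}\big).\qedhere\]
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{ALPT} R.~Adamczak, A.~E.~Litvak, A.~Pajor and N.~Tomczak-Jaegermann,
\emph{Quantitative estimates of the convergence of the empirical covariance matrix
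in log-concave ensembles}, J. Amer. Math. Soc. \textbf{23} (2010), 535--561.

\bibitem{Ba} K.~Ball, \emph{Logarithmically concave functions and sections of
convex sets in $\R^n$}, Studia Math. \textbf{88} (1988), 69--84.

\bibitem{Bi} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies},
arXiv:2607.29458.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem{BGVV} S.~Brazitikos, A.~Giannopoulos, P.~Valettas and B.-H.~Vritsiou,
\emph{Geometry of Isotropic Convex Bodies}, Math. Surveys Monogr. \textbf{196},
Amer. Math. Soc., 2014.

\bibitem{EL} R.~Eldan and J.~Lehec, \emph{Bounding the norm of a log-concave
vector via thin-shell estimates}, Lecture Notes in Math. \textbf{2116} (2014),
107--122.

\bibitem{GPT} A.~Giannopoulos, M.~Pafis and N.~Tziotziou, \emph{Geometry of the
subgaussian body of an isotropic convex body}, arXiv:2608.10241.

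\bibitem{GPP} A.~Giannopoulos, A.~Pajor and G.~Paouris, \emph{A note on
subgaussian estimates for linear functionals on convex bodies}, Proc. Amer. Math.
Soc. \textbf{135} (2007), 2599--2606.

\bibitem{GPV} A.~Giannopoulos, G.~Paouris and P.~Valettas, \emph{On the existence
of subgaussian directions for log-concave measures}, Contemp. Math. \textbf{545}
(2011), 103--122.

\bibitem{HT} M.~Hardt and K.~Talwar, \emph{On the geometry of differential
privacy}, Proc. 42nd ACM Symposium on Theory of Computing (2010), 705--714.

\bibitem{Kl} B.~Klartag, \emph{Uniform almost sub-gaussian estimates for linear
functionals on convex sets}, Algebra i Analiz \textbf{19} (2007), 109--148.

\bibitem{KL1} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's
slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025),
1147--1168.

\bibitem{KL2} B.~Klartag and J.~Lehec, \emph{Isoperimetric inequalities in
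high-dimensional convex sets}, arXiv:2406.01324.

\bibitem{KL3} B.~Klartag and J.~Lehec, \emph{Thin-shell bounds via parallel
coupling}, arXiv:2507.15495.

\bibitem{Le} B.~Letwin, \emph{The KLS constant is $O(\log^{1/4}n)$},
arXiv:2607.24164.

\bibitem{LM} B.~Letwin and D.~Mikulincer, \emph{Dimension-free Gaussian tail
estimates for linear functionals on convex bodies}, arXiv:2605.10939.

\bibitem{LYZ} E.~Lutwak, D.~Yang and G.~Zhang, \emph{$L_p$ affine isoperimetric
inequalities}, J. Differential Geom. \textbf{56} (2000), 111--132.

\bibitem{Me} E.~S.~Meckes, \emph{The Random Matrix Theory of the Classical Compact
Groups}, Cambridge Univ. Press, 2019.

\bibitem{PT} A.~Pajor and N.~Tomczak-Jaegermann, \emph{Subspaces of small
codimension of finite-dimensional Banach spaces}, Proc. Amer. Math. Soc.
\textbf{97} (1986), 637--642.

\bibitem{PP} G.~Paouris and R.~Pathak, \emph{Optimal mean width and metric entropy
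estimates for convex bodies}, arXiv:2607.29522.

\bibitem{Ta} M.~Talagrand, \emph{The Generic Chaining}, Springer, 2005.

\end{thebibliography}

\end{document}
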